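\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}

\begin{document}

\title{Uniform regularity and sharp vanishing dissipation rates for the full compressible Navier--Stokes system with independent viscosity and heat conductivity}
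\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the full compressible Navier--Stokes system in a bounded three-dimensional domain, with a Navier-slip condition for the velocity and a Robin condition for the temperature. We prove conormal and Lipschitz bounds on a time interval independent of the viscosity $\e$ and the heat conductivity $\ka$, for all $(\e,\ka)\in(0,1]^2$. This removes the restriction $\e^4\le C\ka$ from a theorem of Y.~Wang. On any interval where the Euler solution is smooth, we obtain convergence at the rates $(\e+\ka)^{3/4}$ in $L^2$, $(\e+\ka)^{1/4}$ in $H^1$ and $(\e+\ka)^{1/2}$ in $L^\infty$, and we prove matching lower bounds. The main observation is that the normal derivatives of the density and the temperature solve a cooperative system, whose maximum principle does not depend on $\e$ or $\ka$.

\medskip
AMS: 35Q35, 35B65, 76N10
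\end{abstract}

\section{Introduction and Main Results}

Let $\Om\subset\mathbb R^3$ be a bounded domain with $C^\infty$ boundary. The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat conducting ideal gas in $\Om$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
\rho Du+\nabla p=\e\dv\bS(u),\\
\rho D\theta+p\dv u=\ka\Delta\theta+\e Q,
\end{cases}
\end{equation}
where $D=\partial_t+u\cdot\nabla$, $p=R\rho\theta$ with $R>0$, and
\[
\bS(u)=2\mu Su+\lambda(\dv u)I,\qquad Su=\tfrac12(\nabla u+\nabla u^T),\qquad Q=\bS(u):\nabla u .
\]
The specific heat is normalized to one, and $\mu>0$, $2\mu+3\lambda>0$ are fixed. The parameters $\e,\ka\in(0,1]$ are independent. The boundary conditions are
\begin{equation}\label{BC}
u\cdot n=0,\qquad ((Su)n-Au)_\tau=0,\qquad n\cdot\nabla\theta=\nu\theta\qquad\text{on }\partial\Om .
\end{equation}
Here $n$ is the outer normal, $\tau$ marks the tangential part, $A$ is a smooth matrix and $\nu\in\mathbb R$. For $\e=\ka=0$, \eqref{NS} is the Euler system, and only the condition $u\cdot n=0$ is kept. We ask whether solutions stay regular uniformly in $(\e,\ka)$, and how fast they approach an Euler flow.

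For \emph{incompressible} fluids, Iftimie and Sueur \cite{IS} showed that the Navier condition creates a layer of width and amplitude $\sqrt\e$. Masmoudi and Rousset \cite{MR} proved uniform conormal and Lipschitz bounds, and rates of convergence were derived from these in \cite{GK,XX}. In the half-space, Ayd{\i}n and Kukavica \cite{AK} lowered the required regularity. For \emph{isentropic} fluids, the layer was constructed by Wang and Williams \cite{WW}. Uniform regularity is due to Paddick \cite{P} in the half-space and to Wang, Xin and Yong \cite{WXY} in bounded domains.

The \emph{full} system has a second, thermal layer, of width $\sqrt\ka$. The closest earlier work is that of Y.~Wang \cite{W}. He proved uniform regularity for \eqref{NS}--\eqref{BC} under the assumption
\begin{equation}\label{old}
\e^4\le C\ka,
\end{equation}
which serves to control the interaction of the two layers. Under the same assumption he obtained, on a short time interval, the rates
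\begin{equation}\label{oldrate}
(\e+\ka)^{3/4}\ \text{in }L^2,\qquad \e^{1/4}+\ka^{1/6}\ \text{in }H^1,\qquad (\e+\ka)^{3/10}\ \text{in }L^\infty .
\end{equation}
Sun \cite{S} proved bounds that are also uniform in the Mach number, provided $|\e-\iota\ka|\le C\e\sqrt\ka$ for a specific constant $\iota>0$. Feireisl \cite{F} treated the vanishing dissipation limit of weak solutions, and Gonin-Joubert \cite{G} the limit $\ka\to0$ at fixed viscosity in one periodic dimension. We are not aware of an earlier uniform regularity result for \eqref{NS}--\eqref{BC} outside the range \eqref{old}. In this paper we cover all $(\e,\ka)$ and determine the exact rates.

We first define the norms. Fix $z\in C^\infty(\overline\Om)$, positive in $\Om$ and equal to $\operatorname{dist}(x,\partial\Om)$ near $\partial\Om$. Extend the normal by $n=-\nabla z$, and put
\[
N=n\cdot\nabla,\qquad Z_0=\partial_t,\qquad Z_i=\partial_i-n_iN\quad(i=1,2,3),\qquad Z_4=zN .
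\]
The fields $Z_1,\dots,Z_4$ generate all smooth vector fields tangent to $\partial\Om$. We write $Z^\alpha$ for a product of $|\alpha|$ of the fields $Z_0,\dots,Z_4$, in any order. With $\|\cdot\|$ the norm of $L^2(\Om)$, set at each fixed time
\begin{gather*}
\|g\|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha g\|^2,\qquad \|g\|_{k,\infty}=\sum_{|\alpha|\le k}\|Z^\alpha g\|_{L^\infty},\\
[g]_k=\|g\|_k+\|\nabla g\|_{k-2},\qquad \|g\|_{X_m}=[g]_m+\|\nabla g\|_{1,\infty}.
\end{gather*}
Our unknown is $U=(p,u,\theta)$. By Lemma \ref{prod}, the upper bounds stated for $p$ also hold for $\rho$. Time derivatives at $t=0$ are computed from \eqref{NS}. We call initial data \emph{admissible} if they belong to $C^\infty(\overline\Om)$, have $p,\theta>0$, and satisfy the compatibility conditions of all orders for \eqref{NS}--\eqref{BC}. They may depend on $(\e,\ka)$.

\begin{theorem}[Uniform regularity]\label{T1}
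Let $m\ge6$ and $M_0\ge1$. There are $T_0,C>0$ such that the following holds for all $(\e,\ka)\in(0,1]^2$. If admissible data satisfy
\begin{equation}\label{data}
\|U(0)\|_{X_m}\le M_0,\qquad M_0^{-1}\le p(0),\theta(0)\le M_0,
\end{equation}
then \eqref{NS}--\eqref{BC} has a unique smooth solution on $[0,T_0]$. It satisfies $(2M_0)^{-1}\le p,\theta\le2M_0$ and
\begin{equation}\label{main}
\sup_{[0,T_0]}\Big(\|U\|_{X_m}^2+\e\|\nabla^2u\|_{L^\infty}^2+\ka\|\nabla^2\theta\|_{L^\infty}^2\Big)+\int_0^{T_0}\big(\e\|\nabla u\|_m^2+\ka\|\nabla\theta\|_m^2\big)dt\le C .
\end{equation}
Moreover,
\begin{equation}\label{main2}
\sup_{[0,T_0]}\|\nabla U\|_{m-1}^2+\int_0^{T_0}\big(\e\|\nabla^2u\|_{m-1}^2+\ka\|\nabla^2\theta\|_{m-1}^2\big)dt\le C\big(1+\|\nabla U(0)\|_{m-1}^2\big).
\end{equation}
\end{theorem}

\begin{remark}
The norm used in \cite{W}, also with $m\ge6$, controls $\|U\|_{X_m}$, so \eqref{data} asks for less than the initial bound there. Together, \eqref{main} and \eqref{main2} propagate $\|U\|_m+\|\nabla U\|_{m-1}+\|\nabla U\|_{1,\infty}$, the analogue of the norm of \cite{MR}. The norm of \cite{W} contains further weighted terms, notably $\e\|\nabla p\|_{2,\infty}^2$, which we neither assume bounded nor estimate. Unlike \cite{W}, we do not track finite smoothness of $\partial\Om$, $A$ and the data. The smoothness of the data does not enter the constants.
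\end{remark}

Since no relation between the parameters is needed, one can pass to any point of the closed square. This includes the limit $\ka\to0$ at fixed viscosity.

\begin{corollary}\label{edge}
Let $(\e_k,\ka_k)\to(\e,\ka)\in[0,1]^2$, and let the corresponding admissible data satisfy \eqref{data} and converge in $L^2$. Then the solutions converge uniformly on $[0,T_0]\times\overline\Om$ to a solution of \eqref{NS} with parameters $(\e,\ka)$. The limit satisfies $u\cdot n=0$, the second condition in \eqref{BC} if $\e>0$, and the third if $\ka>0$. It is unique among Lipschitz solutions with $\e\nabla^2u$ and $\ka\nabla^2\theta$ bounded.
\end{corollary}

Let us explain the proof. In \cite{W}, $Np$ is estimated from a damped transport equation whose source contains higher derivatives of $\nabla\theta$. These are paid for by the thermal dissipation, which leads to \eqref{old}. We keep the two quantities coupled instead. Let $b=N\theta-\nu\theta$, and let $a$ be $-\theta N\ln\rho$ corrected by the normal derivative of the effective viscous flux $p-(2\mu+\lambda)\e\dv u$. Then
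\begin{equation}\label{model}
R\rho Da=\ell(b-a)+\cdots,\qquad (\rho D-\ka\Delta)b=\ell(a-b)+\cdots,\qquad \ell\sim\e^{-1}.
\end{equation}
The singular coupling can only decrease $\max(|a|,|b|)$ and $\int\rho(Ra^2+b^2)$, whatever the values of $\e$ and $\ka$. A second point is that the omitted terms are \emph{linear} in $\nabla U$, with coefficients controlled by conormal derivatives and by the dissipation. This lets us keep the Lipschitz bound for as long as the Euler solution is smooth.

Several ingredients come from earlier work. The use of a modified vorticity vanishing on the boundary is from \cite{MR,WXY}. The unknown $b$, and the combination of the equations for $\dv u$ and $\nabla(\rho,\theta)$ behind \eqref{main2}, are from \cite{W}. Counting one normal derivative as two conormal ones is standard for characteristic problems \cite{Gu}. For the effective viscous flux see \cite{H}, for the variables $(p,u,\theta)$ see \cite{Al}, and for exponential correctors see \cite{GK}.

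We turn to the Euler limit. From now on $\delta=\e+\ka$.

\begin{theorem}[Vanishing dissipation limit]\label{T2}
Let $m\ge6$, and let $\bar U\in C^\infty([0,T]\times\overline\Om)$ solve the Euler system with $\bar u\cdot n=0$ on $\partial\Om$ and $\bar p,\bar\theta>0$. For each $M_0$ there are $\delta_0,C>0$ with the following property. If $\delta\le\delta_0$ and admissible data satisfy
\begin{equation}\label{close}
\|(U-\bar U)(0)\|_m\le M_0\delta^{3/4},\quad \|\nabla(U-\bar U)(0)\|_{m-2}\le M_0\delta^{1/4},\quad \|\nabla U(0)\|_{1,\infty}\le M_0,
\end{equation}
then the solution exists on all of $[0,T]$, satisfies \eqref{main} there, and
\begin{equation}\label{rates}
\|U-\bar U\|_m\le C\delta^{3/4},\qquad \|\nabla(U-\bar U)\|_{m-2}\le C\delta^{1/4},\qquad \|U-\bar U\|_{m-3,\infty}\le C\delta^{1/2}.
\end{equation}
In particular, for $2\le r\le\infty$,
\begin{equation}\label{Lr}
\|U-\bar U\|_{L^r}\le C\delta^{\frac12+\frac1{2r}},\qquad \|\nabla(U-\bar U)\|_{L^r}\le C\delta^{\frac1{2r}} .
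\end{equation}
For a suitable $M_0$, condition \eqref{close} holds whenever $U(0)=\bar U(0)$ is admissible. Furthermore, for every $\bar U$ there is an $M_0$ such that admissible data satisfying \eqref{close} exist for all small $(\e,\ka)$.
\end{theorem}

\begin{theorem}[Optimality]\label{T3}
In the setting of Theorem \ref{T2}, fix $t\in[0,T]$. There is $c>0$ such that the following holds for small $\delta$ and $2\le r\le\infty$. If $\bar u(t)$ violates the second condition in \eqref{BC} at some point, then
\[
\|(u-\bar u)(t)\|_{L^r}\ge c\,\e^{\frac12+\frac1{2r}},\qquad \|\nabla(u-\bar u)(t)\|_{L^r}\ge c\,\e^{\frac1{2r}} .
\]
If $\bar\theta(t)$ violates the third condition at some point, the same bounds hold for $\theta-\bar\theta$ with $\ka$ in place of $\e$. When both are violated, the two errors in \eqref{Lr} are therefore of exactly the stated order.
\end{theorem}

\begin{remark}
Theorem \ref{T2} improves the last two rates in \eqref{oldrate}. The possibility of replacing $\ka^{1/6}$ by $\ka^{1/4}$ was raised in a remark in \cite{W}. Remark \ref{example} shows that our rates are attained even when both systems start from the same data.
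\end{remark}

Section 2 contains product estimates and Green formulas. The a priori estimates are proved in Section 3. Theorem \ref{T1} and Corollary \ref{edge} are proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5. The Appendix treats continuation for fixed $\e,\ka$.

\medskip
\noindent\textbf{Notations.} Constants $c,C$ and nondecreasing functions $\La$ may change from line to line, and never depend on $\e,\ka$. We put $d=\dv u$, $\omega=\curl u$, $\Pi=I-n\otimes n$ and $|g|_k=\sum_{|\alpha|\le k}\|Z^\alpha g\|_{L^2(\partial\Om)}$. Norms of negative index are zero. Repeated indices are summed from $1$ to $3$ unless a range is shown.

\section{Preliminaries}

Let $\cT^k$ be the set of combinations of the $Z^\alpha$, $|\alpha|\le k$, with smooth coefficients depending on $x$. Let $\cT^k\nabla$ be the set of operators $P_i\partial_i$ with $P_i\in\cT^k$. Brackets of tangent fields are tangent, and $[Z^\alpha,\partial_i]\in\cT^{|\alpha|-1}\nabla$. Near $\partial\Om$ we have $|n|=1$ and $Nn=0$, so the fields $(1-|n|^2)N$ and $\nabla n_i\cdot\nabla$ are tangent. Since $\partial_i=Z_i+n_iN$, it follows that
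\begin{equation}\label{alg}
\partial_i\partial_j-n_in_jN^2,\qquad N^2-\Delta,\qquad [N,\Delta]\qquad\text{belong to }\cT^1\nabla .
\end{equation}
Thus $[Z_j,\Delta]\in\cT^0\Delta+\cT^1\nabla$, and by induction
\begin{equation}\label{lap}
[Z^\alpha,\Delta]\in\cT^{|\alpha|-1}\Delta+\cT^{|\alpha|}\nabla .
\end{equation}

\begin{lemma}\label{prod}
We have
\begin{equation}\label{aniso}
\|fg\|\le C\|f\|_{H^1}^{1/2}\|f\|_1^{1/2}\|g\|_1,\qquad \|f\|_{L^\infty}^2\le C(\|\nabla f\|_1+\|f\|_1)\|f\|_2 .
\end{equation}
For $s\ge4$ we have $\|f\|_{s-3,\infty}\le C[f]_s$ and
\begin{align}
\|fg\|_k&\le C[f]_s\|g\|_k&&(k\le s-2),\label{p1}\\
\|fg\|_k&\le C[f]_s(\|g\|_k+\|g\|_{1,\infty})&&(k\le s).\label{p2}
\end{align}
If $H(t,x,g)$ is smooth and $H(t,x,0)=0$, then
\begin{equation}\label{comp}
\|H(\cdot,g)\|_s\le\La([g]_s)\|g\|_s,\qquad [H(\cdot,g)]_s\le\La([g]_s)[g]_s .
\end{equation}
\end{lemma}

\begin{proof}
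In the interior, \eqref{aniso} follows from the Sobolev and Agmon inequalities. In a boundary chart $(y,z)$ use
\[
\sup_z\|f\|_{H_y^{k+1/2}}^2\le2\|\partial_zf\|_{L^2_zH^k_y}\|f\|_{L^2_zH_y^{k+1}}\qquad(k=0,1),
\]
together with $H^{1/2}(\mathbb R^2)\subset L^4$ and $H^{3/2}(\mathbb R^2)\subset L^\infty$. The bound for $\|f\|_{s-3,\infty}$ follows.

Consider $Z^\beta f\,Z^\gamma g$ with $|\beta|+|\gamma|\le k$. If $|\beta|\le s-3$, put the first factor in $L^\infty$. If $|\beta|=s-2$, use the first inequality in \eqref{aniso}. If $|\beta|\ge s-1$, then $|\gamma|\le1$ and we put the second factor in $L^\infty$. This proves \eqref{p1} and \eqref{p2}.

In the chain rule for $Z^\alpha H(\cdot,g)$, $|\alpha|\le s$, all factors $Z^\beta g$ but one have order at most $s-3$. The only exception is the product of two second derivatives when $s=4$, which is covered by \eqref{aniso}. In $Z^\alpha(H_g\nabla g)$, $|\alpha|\le s-2$, all factors $Z^\beta g$ are bounded except in $Z^\beta g\,\nabla g$ with $|\beta|=s-2$, where \eqref{aniso} applies again. This gives \eqref{comp}.
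\end{proof}

To preserve tangency we differentiate vector fields by Lie derivatives. For $Z=\zeta\cdot\nabla$ one of $Z_1,\dots,Z_4$, put
\[
Z_\flat v=Zv+v_k\nabla\zeta_k,\qquad Z_\sharp v=Zv-(v\cdot\nabla)\zeta+(\dv\zeta)v .
\]
For $Z=\partial_t$ put $Z_\flat=Z_\sharp=\partial_t$. The products $Z^\alpha_\flat$ and $Z^\alpha_\sharp$ differ from $Z^\alpha$ by matrices with entries in $\cT^{|\alpha|-1}$. The operator $Z_\sharp$ maps fields tangent to $\partial\Om$ to tangent fields. For spatial $Z$ the adjoint of $Z_\flat$ is $-Z_\sharp$, with no boundary term. Direct calculation gives
\begin{equation}\label{lie}
Z_\flat\nabla q=\nabla Zq,\qquad \dv Z_\sharp v=(Z+\dv\zeta)\dv v .
\end{equation}

\begin{lemma}\label{green}
Let $|\alpha|=j$. If $((Sv)n-Av)_\tau=g$ and $\varphi\cdot n=0$ on $\partial\Om$, then
\[
\Big|\int Z_\flat^\alpha\dv\bS(v)\cdot\varphi+\int Z^\alpha\bS(v):\nabla\varphi\Big|\le C\|\nabla v\|_{j-1}\|\varphi\|_{H^1}+C(|v|_j+|g|_j)|\varphi|_0 .
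\]
If $N\xi-\nu\xi=g$ on $\partial\Om$, then for scalar $\varphi$
\[
\Big|\int Z^\alpha\Delta\xi\,\varphi+\int Z^\alpha\nabla\xi\cdot\nabla\varphi\Big|\le C\|\nabla\xi\|_{j-1}\|\varphi\|_{H^1}+C(|\xi|_j+|g|_j)|\varphi|_0 .
\]
\end{lemma}

\begin{proof}
Time derivatives commute with everything, so we may assume that $Z^\alpha$ is spatial. Let $P$ be the adjoint of $Z^\alpha_\flat$. Since $P\varphi$ is tangent,
\[
\int Z_\flat^\alpha\dv\bS(v)\cdot\varphi=-\int\bS(v):\nabla P\varphi+2\mu\int_{\partial\Om}(Av+g)\cdot P\varphi .
\]
The difference $\nabla P\varphi-(Z^\alpha)^*\nabla\varphi$ consists of spatial operators in $\cT^{j-1}$ applied to $(\varphi,\nabla\varphi)$. Move them back onto $\bS(v)$. On $\partial\Om$, $P$ is a tangential operator of order $j$, and we move it onto $Av+g$. The scalar case is the same with $P=(Z^\alpha)^*$.
\end{proof}

\section{A priori Estimates}

We compare a solution $U$ of \eqref{NS}--\eqref{BC} with a smooth Euler solution $\bar U$ on $[0,T]$. For Theorem \ref{T1}, $\bar U$ will be a constant. We allow fixed smooth sources $f$ and $f_0$ on the right of the second and third equations of \eqref{NS}, the same for $U$ and $\bar U$. They are needed only for the last assertion of Theorem \ref{T2}. Assume that $U$ is smooth on some subinterval $[0,T']$ and that
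\begin{equation}\label{c0}
c_0\le p,\theta,\bar p,\bar\theta\le c_0^{-1}.
\end{equation}
In this section $C$ and $\La$ may depend on $c_0$, $T$, $\bar U$, $f$, $f_0$. A bar denotes the value of a quantity for $\bar U$ and $\e=\ka=0$. Put $V=(q,v,\xi)=U-\bar U$ and
\[
E=[V]_m,\qquad L=\|\nabla U\|_{1,\infty},\qquad M=E+L,\qquad \cD^2=\e\|\nabla v\|_m^2+\ka\|\nabla\xi\|_m^2 .
\]

\begin{theorem}\label{apriori}
Let $m\ge6$. There are nonnegative functions $\cK(t)$, $\cK_\infty(t)$ such that
\begin{gather}
\cK\le\La(M)(E+\delta^{1/4}),\qquad \cK_\infty\le\La(E)(1+L),\label{eq1}\\
L\le\La(\cK)(1+\cK_\infty),\qquad \|\nabla V\|_{m-2}\le\La(\cK+L)(\cK+\delta^{1/4}),\label{eq2}
\end{gather}
and
\begin{align}
\|V(t)\|_m^2+\int_0^t\cD^2&\le C\|V(0)\|_m^2+\int_0^t\La(M)\big(\|V\|_m^2+\delta^{3/2}\big),\label{A}\\
\cK(t)&\le C\cK(0)+\int_0^t\La(M)\big(E+\cD+\delta^{1/4}\big),\label{B}\\
\cK_\infty(t)&\le C\cK_\infty(0)+\int_0^t\big(\La(E)+\La(M)(E+\cD+\delta)\big)(1+L).\label{Cc}
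\end{align}
\end{theorem}

\subsection{Conormal Energy Estimates}

Set $w=\rho u\cdot n/z$ and $\cG=(U,Z_0U,\dots,Z_4U,w)$. A quantity is called \emph{good} if it has the form $h(t,x,\cG)$, where $h$ is smooth for $p,\theta>0$ and independent of $\e,\ka$. Since
\begin{equation}\label{D}
D=Z_0+u_iZ_i+\rho^{-1}wZ_4 ,
\end{equation}
the quantities
\[
DU,\qquad d=-D\rho/\rho,\qquad n\cdot Nu=d-Z_iu_i,\qquad n\cdot\omega=n_i\epsilon_{ijk}Z_ju_k
\]
are good.

\begin{lemma}\label{good}
Every good $h$ satisfies
\[
\|h-\bar h\|_{m-1}\le\La(E)\|V\|_m,\qquad [h-\bar h]_{m-1}\le\La(E)E,\qquad \|h\|_{m-4,\infty}\le\La(E).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{prod} it suffices to prove the first two bounds for $h=w$, near $\partial\Om$. Let $J=\rho u-\bar\rho\bar u$. In normal coordinates $(y,z)$ the continuity equation gives $\partial_z(J\cdot n)=\Phi:=\partial_t(\rho-\bar\rho)+Z_iJ_i$. Hence
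\begin{equation}\label{hardy}
(w-\bar w)(t,y,z)=\int_0^1\Phi(t,y,sz)\,ds .
\end{equation}
The dilation $z\mapsto sz$ commutes with $\partial_t$, $\partial_y$, $z\partial_z$, and has norm at most $Cs^{-1/2}$ on $L^2$. Applying $\partial_z$ only adds a factor $s$. So the norms of $w-\bar w$ are bounded by those of $\Phi$, to which \eqref{comp} applies.
\end{proof}

Next we estimate $Q$ and $\Sigma:=(\e u,\e\nabla u,\ka\nabla\theta)$. By \eqref{alg}, $\dv\bS(u)$ equals $(\mu I+(\mu+\lambda)n\otimes n)N^2u$ modulo $\cT^1\nabla u$, and this matrix is positive definite. Therefore, with smooth coefficients denoted by $c(x)$,
\begin{equation}\label{second}
\begin{aligned}
\e\nabla^2u&=c(x)(\rho Du+\nabla p-f)+\cT^1(\e\nabla u),\\
\ka\nabla^2\theta&=c(x)(\rho D\theta+pd-f_0-\e Q)+\cT^1(\ka\nabla\theta).
\end{aligned}
\end{equation}

\begin{lemma}\label{diss}
We have $\e\|Q\|_m\le\La(M)\cD+C\delta$ and $[\Sigma]_m\le\La(M)(E+\cD+\delta)$.
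\end{lemma}

\begin{proof}
The brackets in \eqref{second} vanish for the Euler solution. So Lemma \ref{good} gives
\begin{equation}\label{u2}
\e\|\nabla^2u\|_k\le\La(E)E+C\e\|\nabla u\|_{k+1}\qquad(k\le m-2).
\end{equation}
In particular $\e\|\nabla^2v\|_{m-3}\le\La(E)$. The terms of $\e Q$ containing $\nabla\bar u$ contribute at most $C(\cD+\delta)$. The others give products $\e Z^\gamma\nabla v\,Z^\beta\nabla v$ with $|\gamma|\le|\beta|$ and $|\beta|+|\gamma|\le m$. If $\gamma=0$, use the Lipschitz bound. Otherwise $|\gamma|\le m-3$ and $|\beta|\le m-1$, and \eqref{aniso} bounds the product by
\[
C\big(\e\|Z^\gamma\nabla v\|_{H^1}\big)^{1/2}\|\nabla v\|_{m-2}^{1/2}\,\sqrt\e\|\nabla v\|_m\le\La(E)\cD .
\]
This proves the first bound. The second follows from it, \eqref{u2} and the second line of \eqref{second}.
\end{proof}

\begin{lemma}\label{energy}
Estimate \eqref{A} holds. In addition, at each time,
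\begin{equation}\label{ell}
\e\|\nabla v\|_{m-1}^2\le\La(E)\big(\|V\|_m^2+\delta^{3/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(p,u,\theta)$ the system reads
\[
\sA(U)DU+(\dv u,\nabla p,0)=(0,\ \e\dv\bS(u)+f,\ \ka\Delta\theta+\e Q+f_0),
\]
where
\[
\sA(U)=\begin{pmatrix}1/p&0&-1/\theta\\0&\rho I&0\\-1&0&(1+R)\rho\end{pmatrix}.
\]
The matrix $\sA_0=\operatorname{diag}(1,I,1/\theta)\sA$ is symmetric and positive definite, since its $(p,\theta)$ block has determinant $1/(R\theta^2)$. Subtract the Euler equations. By \eqref{comp} and Lemma \ref{diss},
\[
\sA DV+(\dv v,\nabla q,0)=(0,\e\dv\bS(v),\ka\Delta\xi)+\mathcal R,\qquad \|\mathcal R\|_m\le\La(M)(\|V\|_m+\cD+\delta).
\]

\emph{Step 1: the commutator.} We claim that
\begin{equation}\label{com}
\|[Z^\alpha,\sA D]V\|\le\La(M)\|V\|_m\qquad(|\alpha|\le m).
\end{equation}
Write $\sA D=\sum_{j=0}^4h_jZ_j$ with $h_j$ good. The commutator is a combination of terms $Z^\beta h_j\,Z^\gamma V$ with $1\le|\gamma|\le m$ and $|\beta|+|\gamma|\le m+1$. There are four cases.
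\begin{itemize}
\item If $|\beta|\le m-4$, the first factor is bounded.
\item If $|\beta|=m-3$, then $|\gamma|\le4$, and \eqref{aniso} gives $\La(E)\|V\|_5$.
\item If $|\beta|\in\{m-2,m-1\}$, then $|\gamma|\le3$, so $Z^\gamma V$ is bounded. Split $h_j=\bar h_j+(h_j-\bar h_j)$ and use Lemma \ref{good}.
\item If $|\beta|=m$, the term is $Z^\alpha h_j\,Z_jV$, and we split $h_j$ in the same way. For $j\le3$, $h_j$ is a function of $U$ and \eqref{comp} applies. For $j=4$ the term is $zZ^\alpha h_4\,NV$. Here $NV$ is bounded, $zZ^\alpha z^{-1}\in\cT^m$, and $zh_4=\sA(U)\,u\cdot n$ is a function of $(x,U)$.
\end{itemize}
This proves \eqref{com}. Apply $Z^\alpha$ to the scalar equations and $Z^\alpha_\flat$ to the momentum equation. Put $V_\alpha=(q_\alpha,v_\alpha,\xi_\alpha)=(Z^\alpha q,Z^\alpha_\sharp v,Z^\alpha\xi)$. Using \eqref{lie}, \eqref{com} and $\|\dv v\|_{m-1}\le\La(E)\|V\|_m$, we get
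\begin{equation}\label{Va}
\sA DV_\alpha+(\dv v_\alpha,\nabla q_\alpha,0)=(0,\e Z_\flat^\alpha\dv\bS(v),\ka Z^\alpha\Delta\xi)+\mathcal R_\alpha,
\end{equation}
with $\|\mathcal R_\alpha\|\le\La(M)(\|V\|_m+\cD+\delta)$ and $v_\alpha\cdot n=0$ on $\partial\Om$.

\emph{Step 2: the dissipation.} Let $|\alpha|=j$. Lemma \ref{green} applies to $v$ and $\xi$, with fixed smooth $g$ determined by $\bar U$. By the trace inequality,
\[
\e(|v|_j^2+|v|_j)\le2\sqrt\e\,|v|_j^2+\e^{3/2}\le C\|v\|_j\big(\|v\|_j+\sqrt\e\|\nabla v\|_j\big)+\e^{3/2}.
\]
Also $\nabla v_\alpha-Z^\alpha\nabla v\in\cT^{j-1}(v,\nabla v)$. Korn's inequality for $v_\alpha$ now gives
\begin{multline}\label{visc}
-\e\int Z_\flat^\alpha\dv\bS(v)\cdot v_\alpha\ge c\e\|Z^\alpha\nabla v\|^2-C\e\|\nabla v\|_{j-1}^2\\
-C\|v\|_j\big(\|v\|_j+\sqrt\e\|\nabla v\|_j\big)-C\e^{3/2}.
\end{multline}
The same argument applies to $-\ka\int Z^\alpha\Delta\xi\ \xi_\alpha/\theta$. Differentiating $1/\theta$ changes only the constant in the third term, which becomes $\La(M)$.

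\emph{Step 3: summation.} Multiply \eqref{Va} by $(q_\alpha,v_\alpha,\xi_\alpha/\theta)$ and integrate. The acoustic terms give $\int\dv(q_\alpha v_\alpha)=0$. Hence
\begin{multline*}
\frac d{dt}\int\sA_0V_\alpha\cdot V_\alpha+c\big(\e\|Z^\alpha\nabla v\|^2+\ka\|Z^\alpha\nabla\xi\|^2\big)\\
\le C\big(\e\|\nabla v\|_{j-1}^2+\ka\|\nabla\xi\|_{j-1}^2\big)+\La(M)\big(\|V\|_m^2+\|V\|_m\cD+\delta^{3/2}\big).
\end{multline*}
Sum with weights $\vartheta^{|\alpha|}$, where $\vartheta>0$ is small and independent of $M$. The first term on the right is absorbed, and the weighted energy is equivalent to $\|V\|_m^2$. This gives \eqref{A}.

For \eqref{ell}, apply $Z_\flat^\alpha$ with $|\alpha|\le m-1$ to
\[
-\e\dv\bS(v)=-\nabla q-(\rho Du-\bar\rho\bar D\bar u)+\e\dv\bS(\bar u)
\]
and multiply by $v_\alpha$. Integrate the pressure term by parts. By Lemma \ref{good} the right side contributes at most $\La(E)(\|V\|_m^2+\delta^2)$. Now use \eqref{visc} and the same weighted sum.
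\end{proof}

\subsection{The Equations for the Normal Derivatives}

Extend $A$ smoothly to $\overline\Om$. Put $B=2\Pi(A+\nabla n)\Pi$, $\mu_1=2\mu+\lambda$ and $\sigma=u\cdot n$. Define
\begin{gather*}
\eta=n\times\omega+Bu,\qquad b=N\theta-\nu\theta,\qquad W=pNd,\qquad \chi=\frac{\mu_1}{R\rho p},\\
a^\circ=-\theta N\ln\rho-\nu\theta+\frac{(u\cdot\nabla n)\cdot u}R,\qquad a=a^\circ-\frac{D\sigma}R+\frac{n\cdot(f-\mu\e\curl\omega)}{R\rho}.
\end{gather*}
On $\partial\Om$ we have $\eta=-2((Su)n-Au)_\tau$, so $\eta=b=0$ there. Multiply the momentum equation
\[
\rho Du+\nabla p=\mu_1\e\nabla d-\mu\e\curl\omega+f
\]
by $n/(R\rho)$. This gives the key identity
\begin{equation}\label{key}
b-a=\e\chi W .
\end{equation}
Note that $D\sigma$ is good, and that $n\cdot\curl\omega=n_i\epsilon_{ijk}Z_j\omega_k\in\cT^1\nabla u$. Also
\begin{equation}\label{Nu}
Nu_i=-\eta_i+(Bu)_i+n_i(d-Z_ju_j)+n_jZ_iu_j .
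\end{equation}
So each of $\nabla U$ and $Y^\circ=(\eta,a^\circ,b)$ is an affine function of the other, with good coefficients. More precisely, for $Y=(\eta,a,b)$,
\begin{equation}\label{rec}
\nabla U=h(x,U)Y+h(t,x,\cG)+h(x,U)\,\cT^1(\e\nabla u),
\end{equation}
where $h$ stands for various smooth functions. A formula of the same form holds with $\nabla U$ and $Y$ exchanged.

We call a \emph{source} any finite sum of terms
\begin{equation}\label{source}
h,\qquad h\,\nabla U,\qquad h\,\cT^1\Sigma,\qquad (\cT^1\Sigma)\nabla u,\qquad\text{with $h$ good}.
\end{equation}

\begin{lemma}\label{system}
There are sources $F_1,F_2^\circ,F_3$ such that
\begin{equation}\label{sys}
(\rho D-\mu\e\Delta)\eta=F_1,\qquad R\rho Da^\circ=W+F_2^\circ,\qquad (\rho D-\ka\Delta)b=-W+F_3 .
\end{equation}
Moreover $R\rho Da=W+F_2$, where $F_2$ is a source plus terms $h\,\cT^1\cG$ and $h\,\cT^2\Sigma$ with $h$ good. The same identities, with the same coefficient functions, hold for $\bar U$ with $\Sigma=0$.
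\end{lemma}

\begin{proof}
For any vector $X$ we have $X\cdot\nabla U=X_iZ_iU+(X\cdot n)NU$. As $n\cdot Nu$ and $n\cdot\omega$ are good, $Nu\cdot\nabla U$ and $\omega\cdot\nabla U$ are sources. So is $[N,D]U=(Nu-u\cdot\nabla n)\cdot\nabla U$.

\emph{The equation for $\eta$.} We have
\begin{align*}
(\rho D-\mu\e\Delta)\omega&=\rho(\omega\cdot\nabla u-d\omega)-\nabla\rho\times Du+\curl f,\\
(\rho D-\mu\e\Delta)u&=(\mu+\lambda)\e\nabla d-\nabla p+f .
\end{align*}
The first right side is a source. So is $B$ times the second, because $\Pi\nabla=(Z_1,Z_2,Z_3)$. Among the commutators with $n\times{}$ and $B$, only $\e\,\partial_jn\times\partial_j\omega$ contains second derivatives of $u$. It lies in $\cT^1\Sigma$, since the fields $\nabla n_i\cdot\nabla$ are tangent.

\emph{The equations for $a^\circ$ and $a$.} The continuity equation gives $DN\ln\rho=-Nd-[N,D]\ln\rho$. Together with $R\rho\theta=p$, this is the equation for $a^\circ$. Applying \eqref{D} to $a-a^\circ$ produces the extra terms in $F_2$.

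\emph{The equation for $b$.} Applying $N-\nu$ to the temperature equation gives
\[
F_3=-d(N-\nu)p-N\rho\,D\theta-\rho[N,D]\theta+\ka[N,\Delta]\theta+(N-\nu)(\e Q+f_0).
\]
In view of \eqref{alg}, only $\e NQ$ needs an argument. Write $\bS=\bS(u)$. Then $NQ=2N\bS_{ij}\,\partial_ju_i$ and $n_jN\bS_{ij}=\partial_j\bS_{ij}-Z_j\bS_{ij}$. By the momentum equation,
\[
\tfrac12\e NQ=(\rho Du+\nabla p-f)\cdot Nu-\e Z_j\bS_{ij}\,Nu_i+\e N\bS_{ij}\,Z_ju_i .
\]
The first two terms are sources, and so is the third by \eqref{second}. The derivation remains valid when $\e=\ka=0$.
\end{proof}

The Euler quantities $\bar\eta$ and $\bar a=\bar b$ need not vanish on $\partial\Om$. We correct them with $\psi=e^{-z/\sqrt\delta}$, and set
\[
\hat\eta=\eta-(1-\psi)\bar\eta,\qquad \hat b=b-(1-\psi)\bar b,\qquad \hat a=a-(1-\psi)\bar b+\e\chi\bar W .
\]
Let $\hat Y=(\hat\eta,\hat a,\hat b)$ and $\hat W=W-\bar W$. Then $\hat\eta=\hat b=0$ on $\partial\Om$, and
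\begin{equation}\label{hat}
\begin{gathered}
(\rho D-\mu\e\Delta)\hat\eta=\hat F_1,\qquad R\rho D\hat a=\hat W+\hat F_2,\qquad (\rho D-\ka\Delta)\hat b=-\hat W+\hat F_3,\\
\hat b-\hat a=\e\chi\hat W,
\end{gathered}
\end{equation}
where
\begin{align*}
\hat F_1&=F_1-\bar F_1-(\rho D-\bar\rho\bar D)\bar\eta+\rho D(\psi\bar\eta)+\mu\e\Delta((1-\psi)\bar\eta),\\
\hat F_2&=F_2-\bar F_2-R(\rho D-\bar\rho\bar D)\bar b+R\rho D(\psi\bar b+\e\chi\bar W),\\
\hat F_3&=F_3-\bar F_3-(\rho D-\bar\rho\bar D)\bar b+\rho D(\psi\bar b)+\ka\Delta((1-\psi)\bar b).
\end{align*}

\begin{lemma}\label{Fhat}
The vector $\hat F=(\hat F_1,\hat F_2,\hat F_3)$ satisfies
\[
\|\hat F\|_{m-2}\le\La(M)(E+\cD+\delta^{1/4}),\qquad \|\hat F\|_{1,\infty}\le\La(E)(1+[\Sigma]_m)(1+L).
\]
\end{lemma}

\begin{proof}
Since $m\ge6$, we have $\|\cG\|_{2,\infty}\le\La(E)$ and $\|\Sigma\|_{3,\infty}\le C[\Sigma]_m$. This bounds $F_1,F_2,F_3$ in $\|\cdot\|_{1,\infty}$ as claimed.

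For the other norm use \eqref{p2} with $s=m-1$, and Lemma \ref{good}. If $\Theta$ is $1$, $\nabla U$ or an element of $\cT^1\cG$, then
\[
\|h\Theta-\bar h\bar\Theta\|_{m-2}\le\|(h-\bar h)\Theta\|_{m-2}+C\|\Theta-\bar\Theta\|_{m-2}\le\La(M)E .
\]
The terms containing $\Sigma$ are at most $\La(M)[\Sigma]_m$, and Lemma \ref{diss} applies.

The terms with $\rho D-\bar\rho\bar D$ have the form $h-\bar h$ with $h$ good, and $\rho D(\chi\bar W)$ is good. Finally $Z_jz=O(z)$, so
\[
|Z^\alpha\psi|+\sqrt\delta\,|Z^\alpha\nabla\psi|+\delta|Z^\alpha\nabla^2\psi|\le C_\alpha e^{-z/(2\sqrt\delta)} .
\]
The right side is bounded, and is $O(\delta^{1/4})$ in $L^2$. With \eqref{D} and $\e,\ka\le\delta$, this controls the terms containing $\psi$.
\end{proof}

\subsection{Normal Derivative Estimates in $L^2$ and $L^\infty$}

Both estimates come from one pointwise inequality.

\begin{lemma}\label{coop}
We have
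\begin{align*}
\|\hat Y(t)\|_{m-2}&\le C\|\hat Y(0)\|_{m-2}+\int_0^t\La(E)\big(\|\hat Y\|_{m-2}+E\|\hat Y\|_{1,\infty}+\|\hat F\|_{m-2}\big),\\
\|\hat Y(t)\|_{1,\infty}&\le C\|\hat Y(0)\|_{1,\infty}+\int_0^t\La(E)\big(\|\hat Y\|_{1,\infty}+\|\hat F\|_{1,\infty}\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $k=m-2$ or $k=1$, and put $\ell=1/(\e\chi)>0$. For $|\alpha|\le k$, the last identity in \eqref{hat} gives
\[
Z^\alpha\hat W=\ell\,(Z^\alpha\hat b-Z^\alpha\hat a)-\chi^{-1}[Z^\alpha,\chi]\hat W .
\]
Apply $Z^\alpha$ to the three equations in \eqref{hat} and use \eqref{lap}. By those same equations, $\hat W$, $\e\Delta\hat\eta$ and $\ka\Delta\hat b$ are constant combinations of $\rho D\hat Y$ and $\hat F$. We substitute these expressions in the commutators, so that no negative power of $\e$ or $\ka$ appears in them. The result is
\begin{align*}
(\rho D-\mu\e\Delta)Z^\alpha\hat\eta&=\e\,\cT^k\nabla\hat\eta+O(\mathfrak r),\\
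R\rho DZ^\alpha\hat a&=\ell\,(Z^\alpha\hat b-Z^\alpha\hat a)+O(\mathfrak r),\\
(\rho D-\ka\Delta)Z^\alpha\hat b&=\ell\,(Z^\alpha\hat a-Z^\alpha\hat b)+\ka\,\cT^k\nabla\hat b+O(\mathfrak r),
\end{align*}
where
\[
\mathfrak r=\sum_{|\alpha|\le k}\Big(|Z^\alpha\hat F|+|[Z^\alpha,\rho D]\hat Y|+|[Z^\alpha,\chi]\hat W|\Big)+\sum_{|\gamma|<k}|Z^\gamma(\rho D\hat Y)| .
\]

For $k=1$, Lemma \ref{good} gives $\|\mathfrak r\|_{L^\infty}\le\La(E)(\|\hat Y\|_{1,\infty}+\|\hat F\|_{1,\infty})$. For $k=m-2$ we claim that
\[
\|\mathfrak r\|\le\La(E)\big(\|\hat Y\|_{m-2}+E\|\hat Y\|_{1,\infty}+\|\hat F\|_{m-2}\big).
\]
Indeed, \eqref{p1} with $s=m-1$ gives $\|\rho D\hat Y\|_{m-3}\le\La(E)\|\hat Y\|_{m-2}$ and $\|[Z^\alpha,\chi]\hat W\|\le\La(E)\|\hat W\|_{m-3}$. The transport commutator consists of terms $Z^\beta h\,Z^\gamma\hat Y$ with $h$ good, $1\le|\gamma|\le m-2$ and $|\beta|+|\gamma|\le m-1$. For $|\beta|\le m-4$ the first factor is bounded. For $|\beta|=m-3$ use \eqref{aniso}. For $|\beta|=m-2$ we have $|\gamma|=1$, and splitting $h=\bar h+(h-\bar h)$ gives $C\|\hat Y\|_1+\La(E)E\|\hat Y\|_{1,\infty}$.

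Let $\cX_1,\cX_2,\cX_3$ be the sums over $|\alpha|\le k$ of $|Z^\alpha\hat\eta|^2$, $|Z^\alpha\hat a|^2$, $|Z^\alpha\hat b|^2$, and let $\cX=\cX_1+\cX_2+\cX_3$. Multiply each equation by twice its unknown and sum. We use $2x(y-x)\le y^2-x^2$ and $-2g\Delta g=-\Delta g^2+2|\nabla g|^2$. The last term absorbs the contributions of $\cT^k\nabla\hat\eta$ and $\cT^k\nabla\hat b$. With $G=C(\cX+\cX^{1/2}\mathfrak r)$ we obtain
\begin{equation}\label{pt}
\begin{aligned}
(\rho D-\mu\e\Delta)\cX_1&\le G,\\
R\rho D\cX_2&\le\ell(\cX_3-\cX_2)+G,\\
(\rho D-\ka\Delta)\cX_3&\le\ell(\cX_2-\cX_3)+G .
\end{aligned}
\end{equation}
On $\partial\Om$ the functions $\cX_1,\cX_3$ vanish together with their gradients.

For $k=m-2$, add the three inequalities and integrate. The terms with $\ell$ cancel, so
\[
\frac d{dt}\int\rho(\cX_1+R\cX_2+\cX_3)\le3\int G .
\]
This yields the first estimate.

For $k=1$, let $\Psi(t)=\max_i\max_{\overline\Om}\cX_i(t,\cdot)$. This function is Lipschitz. For almost every $t$ with $\Psi(t)>0$ we have $\Psi'(t)=\partial_t\cX_i(t,x_0)$, where $(i,x_0)$ is any maximizer. If $i=1$ or $3$, then $x_0$ is interior, so $\nabla\cX_i=0$ and $\Delta\cX_i\le0$ there. If $i=2$, then $u\cdot\nabla\cX_2=0$ at $x_0$, even on $\partial\Om$, because $u$ is tangent. In each case the term with $\ell$ is nonpositive. Hence $\Psi'\le C(\Psi+\Psi^{1/2}\|\mathfrak r\|_{L^\infty})$, which yields the second estimate.
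\end{proof}

\begin{lemma}\label{sec}
We have $\e\|\nabla^2u\|_{L^\infty}^2+\ka\|\nabla^2\theta\|_{L^\infty}^2\le\La(M)$.
\end{lemma}

\begin{proof}
The norm $\|Y^\circ\|_{1,\infty}$ and the $L^\infty$ norm of any source are at most $\La(M)$. By \eqref{sys} the same is true of the $L^\infty$ norms of $W$, $\e\Delta\eta$ and $\ka\Delta b$. If $g=0$ on $\partial\Om$, then $\|\nabla g\|_{L^\infty}^2\le C\|g\|_{L^\infty}\|\Delta g\|_{L^\infty}$ by \cite[Lemma A.2]{BBH}. Apply this to $\eta$ and $b$. To conclude, note that \eqref{alg} and \eqref{Nu} give
\begin{equation}\label{rec2}
\nabla^2u=c(x)(N\eta,Nd,u)+\cT^1\nabla u,\qquad \nabla^2\theta=c(x)Nb+\cT^1\nabla\theta .
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

Define
\[
K=[V]_{m-1}+[\cG-\bar\cG]_{m-2}+\e[\nabla u]_{m-1},\qquad \cK=K+\|\hat Y\|_{m-2},\qquad \cK_\infty=\|\hat Y\|_{1,\infty}.
\]
Lemma \ref{good}, \eqref{u2} and \eqref{ell} give $K\le\La(E)(E+\delta^{3/4})$. Since $\partial_t=Z_0$, we also have
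\begin{equation}\label{Kt}
K(t)\le K(0)+C\int_0^t\big([V]_m+[\cG-\bar\cG]_{m-1}+[\Sigma]_m\big)\le K(0)+\int_0^t\La(M)(E+\cD+\delta).
\end{equation}

By Lemma \ref{prod}, $K$ controls $\|\cG-\bar\cG\|_{1,\infty}$ and $\e\|\nabla u\|_{2,\infty}$. Moreover $\|h-\bar h\|_{m-2}\le\La(K)K$ for good $h$, and $[h-\bar h]_{m-1}\le\La(K)K$ for $h=h(x,U)$. Recall that
\[
\hat Y=Y-\bar Y+\psi\bar Y+(0,\e\chi\bar W,0).
\]
Hence \eqref{rec} and its converse give
\[
L\le\La(K)(1+\|\hat Y\|_{1,\infty}),\qquad \|\hat Y\|_{1,\infty}\le\La(K)(1+L).
\]
Subtract from these two formulas their Euler versions, and use \eqref{p2}. This gives
\begin{align*}
\|\nabla V\|_{m-2}&\le\La(K+L)\big(\|\hat Y\|_{m-2}+K+\delta^{1/4}\big),\\
\|\hat Y\|_{m-2}&\le\La(K+L)\big(\|\nabla V\|_{m-2}+K+\delta^{1/4}\big).
\end{align*}
So \eqref{eq1} and \eqref{eq2} hold. Estimate \eqref{A} is Lemma \ref{energy}. Finally, \eqref{B} and \eqref{Cc} follow from \eqref{eq1}, \eqref{Kt} and Lemmas \ref{diss}, \ref{Fhat} and \ref{coop}. \qed

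\section{Proof of Theorem \ref{T1}}

Take $\bar U=(1,0,1)$, $f=f_0=0$, $T=1$ and $c_0=1/(2M_0)$. Constants may now depend on $M_0$.

\subsection{The Uniform Time of Existence}

Let $U$ be the maximal smooth solution given by the Appendix. By \eqref{data} and \eqref{eq1}, $M(0)+\cK(0)+\cK_\infty(0)\le C$. Suppose that \eqref{c0} and $M\le M_1$ hold on $[0,t]$, with $t\le T_0$.

If $T_0$ is small in terms of $M_1$, then \eqref{A} gives $\|V\|_m^2+\int_0^t\cD^2\le C$. The integrals in \eqref{B} and \eqref{Cc} are then at most $\La(M_1)\sqrt{T_0}$, which we make at most $1$. Hence $\cK+\cK_\infty\le C$. The two inequalities in \eqref{eq2}, used in turn, give $M\le C_*$ with $C_*$ independent of $M_1$. Also $\|U(t)-U(0)\|_{L^\infty}\le CT_0M_1<c_0$ for small $T_0$.

Choose $M_1=2C_*$ and then $T_0$. By continuity the bounds persist up to the smaller of $T_0$ and the maximal time. By Lemma \ref{sec} and Proposition \ref{cont}, the solution exists on $[0,T_0]$ and satisfies \eqref{main}.

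\subsection{The Last Conormal Derivative}

We prove \eqref{main2}. We now know that $M\le C$, $\int_0^{T_0}\cD^2\le C$ and $[\Sigma]_m\le C(1+\cD)$. Put
\[
\Gamma=1+\|\nabla U\|_{m-1},\qquad \cD_1^2=\e\|\nabla^2u\|_{m-1}^2+\ka\|\nabla^2\theta\|_{m-1}^2 .
\]
Below $|\alpha|\le m-1$, and $O(\cdot)$ in an identity between functions refers to the $L^2$ norm.

\emph{Step 1: product estimates.} By \eqref{p2} with $s=m-1$, we have $\|Y^\circ\|_{m-2}+\|Y^\circ\|_{1,\infty}\le C$, and $\Gamma$ is comparable to $1+\|Y^\circ\|_{m-1}$. In the norm $\|\cdot\|_{m-1}$, every source is at most $C(1+\cD)\Gamma$, and a source not containing $\Sigma$ is at most $C\Gamma$.

Formula \eqref{hardy} gives $\|\nabla\cG\|_{m-2}\le C\Gamma$. For good $h$ it follows that
\begin{equation}\label{g2}
\|h\|_{m-1}+\|h\|_{m-4,\infty}+\|\nabla h\|_2\le C,\qquad \|\nabla h\|_{m-2}\le C\Gamma .
\end{equation}
Indeed, in the chain rule for $Z^\gamma\nabla h$, a factor $Z^\beta\cG$ with $|\beta|\ge m-3$ meets at most one conormal derivative of $\nabla\cG$, and \eqref{aniso} applies. Next, for good $h$,
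\begin{equation}\label{c2}
\|[Z^\alpha,h_1(U)]\nabla h\|\le C\Gamma,\qquad \|[Z^\alpha,h_1(U)D]g\|\le C\Gamma\quad\text{for }g=Y^\circ\text{ or }g=d .
\end{equation}
For the first bound, put $Z^\beta h_1$ in $L^\infty$ if $|\beta|\le m-3$, and use \eqref{aniso} otherwise. The second commutator consists of terms $Z^\beta h\,Z^\gamma g$ with $h$ good. They are bounded by $C\|g\|_{m-1}$ if $|\beta|\le m-4$, by $C\Gamma\|g\|_4$ if $|\beta|\in\{m-3,m-2\}$, and by $C\|g\|_{1,\infty}$ if $|\beta|=m-1$.

\emph{Step 2: the energy.} Let
\[
\mathcal E=\frac12\sum_{|\alpha|\le m-1}\int\rho\big(|Z^\alpha\eta|^2+R|Z^\alpha a^\circ|^2+|Z^\alpha b|^2\big).
\]
Differentiate \eqref{sys}, and treat $[Z^\alpha,\Delta]$ as in Lemma \ref{coop}. Since $\|(W,\rho DY^\circ)\|_{m-2}\le C\Gamma$, we get
\[
\mathcal E'+c\big(\e\|\nabla\eta\|_{m-1}^2+\ka\|\nabla b\|_{m-1}^2\big)+\sum_\alpha\int Z^\alpha W\,Z^\alpha(b-a^\circ)\le C(1+\cD)\Gamma^2 .
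\]
By \eqref{key}, $R(b-a^\circ)=\e\rho^{-1}(\mu_1Nd-\mu\,n\cdot\curl\omega)-D\sigma$. So \eqref{c2} gives
\begin{align*}
Z^\alpha W&=pZ^\alpha Nd+O(\Gamma),\\
RZ^\alpha(b-a^\circ)&=\e\mu_1\rho^{-1}Z^\alpha Nd-Z^\alpha D\sigma+O(\sqrt\e\,\cD+\e\Gamma).
\end{align*}
Their product supplies the dissipation $c\e\|Z^\alpha Nd\|^2$. Using \eqref{rec2}, we arrive at
\begin{equation}\label{top}
\mathcal E'+c\cD_1^2\le C(1+\cD)\Gamma^2+C\cD^2+\frac1R\sum_\alpha I_\alpha,\qquad I_\alpha=\int p\,Z^\alpha Nd\ Z^\alpha D\sigma .
\end{equation}

\emph{Step 3: the term $I_\alpha$.} Write $I\equiv I'$ if
\[
I-I'=\frac{dJ}{dt}+O(\Gamma+\cD^2+\cD\cD_1)\qquad\text{with }|J|\le C .
\]
We show that $I_\alpha\equiv0$. Since $Z^\alpha D\sigma=0$ on $\partial\Om$, we can integrate $N$ by parts. By \eqref{g2},
\[
I_\alpha\equiv-\int p\,Z^\alpha d\ Z^\alpha ND\sigma .
\]
We have $D\sigma=n\cdot Du+(u\cdot\nabla n)\cdot u$ and $n\cdot NDu=Dd+\partial_iu_j\partial_ju_i-Z_iDu_i$. Also
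\[
\partial_iu_j\partial_ju_i=(n\cdot Nu)^2+2n_iNu_j\,Z_ju_i+Z_iu_j\,Z_ju_i .
\]
Thus $ND\sigma=Dd-Z_iDu_i$, up to a source not containing $\Sigma$. By \eqref{c2},
\[
\int pZ^\alpha d\,Z^\alpha Dd\equiv\frac12\frac d{dt}\int p|Z^\alpha d|^2\equiv0 .
\]
In $[Z^\alpha Z_i,\rho]Du_i$, each term has a factor bounded in $L^\infty$ and a factor bounded in $L^2$. The momentum equation therefore gives
\[
I_\alpha\equiv\int pZ^\alpha d\,Z^\alpha Z_iDu_i\equiv R\int\theta Z^\alpha d\ Z^\alpha Z_i\big(\e\partial_j\bS_{ij}-\partial_ip\big).
\]
After integrating $Z_i$ by parts, the viscous term is at most $C\e\|d\|_m\|\nabla^2u\|_{m-1}\le C\cD\cD_1$.

For the pressure term, note that $n_iZ_i=(1-|n|^2)N$. Hence $Z_i\partial_i=\sum_{i=1}^4k_iZ_i^2$ up to an operator of first order. Here $k_1=k_2=k_3=1$, and $k_4=(1-|n|^2)/z^2$ is smooth. Integrating by parts once more,
\[
I_\alpha\equiv R\sum_{i=1}^4\int k_i\theta\,Z_iZ^\alpha d\ Z_iZ^\alpha p .
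\]
Fix $i$ and let $Z^\beta=Z_iZ^\alpha$, so that $|\beta|\le m$. The scalar equations in \eqref{Va} read
\begin{align*}
p^{-1}Dq_\beta-\theta^{-1}D\xi_\beta+Z^\beta d&=O(1+\cD),\\
(1+R)\rho D\xi_\beta-Dq_\beta&=\ka Z^\beta\Delta\xi+O(1+\cD).
\end{align*}
Multiply them by $k_i\theta q_\beta$ and $k_i\xi_\beta$, add, and integrate. The heat term is $O(1+\cD^2)$ by Lemma \ref{green}. Therefore
\[
\int k_i\theta\,Z^\beta d\ q_\beta\equiv-\frac12\frac d{dt}\int k_i\Big(\frac\theta pq_\beta^2-2q_\beta\xi_\beta+(1+R)\rho\xi_\beta^2\Big)\equiv0,
\]
because $\|V\|_m\le C$. So $I_\alpha\equiv0$.

Now \eqref{top} becomes
\[
(\mathcal E-J)'+c\cD_1^2\le C(1+\cD)(1+\mathcal E)+C\cD^2,\qquad |J|\le C .
\]
Gronwall's inequality gives \eqref{main2}. This completes the proof of Theorem \ref{T1}. \qed

\begin{proof}[Proof of Corollary \ref{edge}]
By \eqref{main}, the solutions are uniformly Lipschitz in $(t,x)$. If $\e>0$, so are the $\nabla u_k$. If $\ka>0$, so are the $\nabla\theta_k$. The Arzel\`a--Ascoli theorem lets us pass to the limit along a subsequence, in the equations and in the stated boundary conditions.

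For uniqueness, let $V=(q,v,\xi)$ be the difference of two solutions. Repeat the case $\alpha=0$ of the proof of Lemma \ref{energy}, now with homogeneous boundary conditions. The difference of the heating terms contributes at most $C\e\|\nabla v\|\|\xi\|$, which is absorbed. Thus $\frac d{dt}\int\sA_0V\cdot V\le C\|V\|^2$, and $V=0$. Hence the whole sequence converges.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}: Vanishing Dissipation Limit}

\begin{proof}[Proof of Theorem \ref{T2}]
We prove the estimates with the sources $f,f_0$ of Section 3 allowed. Choose $c_0$ so that $2c_0\le\bar p,\bar\theta\le(2c_0)^{-1}$. By \eqref{close} and \eqref{eq1}, $\cK(0)\le C\delta^{1/4}$ and $\cK_\infty(0)\le C$. Suppose that \eqref{c0}, $E\le1$ and $L\le L_1$ hold on $[0,t]$. Let $C_1$ denote constants that may depend on $L_1$.

By \eqref{A} and Gronwall's inequality,
\[
\|V\|_m^2+\int_0^t\cD^2\le C_1\delta^{3/2}.
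\]
Then \eqref{B} and \eqref{eq2} give $E(t)+\cK(t)\le C_1(\delta^{1/4}+\int_0^tE)$. Hence $E+\cK\le C_1\delta^{1/4}$. For $\delta$ small in terms of $L_1$, we therefore have $E+\cK\le\frac12$, the inequalities \eqref{c0} are strict, and
\[
\int_0^t\La(M)(E+\cD+\delta)\le1 .
\]
Now \eqref{Cc} and \eqref{eq2} give
\[
1+L(t)\le C+\int_0^tg\,(1+L),\qquad \int_0^tg\le C,
\]
with $g\ge0$ and with $C$ independent of $L_1$. So $L\le L_0$, where $L_0$ is independent of $L_1$.

Choose $L_1=2L_0$ and then $\delta_0$. By continuity, Lemma \ref{sec} and Proposition \ref{cont}, the solution exists on $[0,T]$ and satisfies \eqref{main} and the first two bounds in \eqref{rates}. By \eqref{aniso},
\[
\|V\|_{m-3,\infty}^2\le C\big(\|\nabla V\|_{m-2}+\|V\|_{m-2}\big)\|V\|_{m-1}\le C\delta^{1/4}\delta^{3/4}.
\]
This is the third bound. Interpolation between $L^2$ and $L^\infty$ gives \eqref{Lr}.

If $U(0)=\bar U(0)$, then each $\partial_t^jV(0)$ is a polynomial in $(\e,\ka)$ with smooth coefficients and no constant term. So \eqref{close} holds.

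It remains to construct data for an arbitrary $\bar U$. By Borel's lemma there is a smooth $\theta_*>0$ such that $N\theta_*=\nu\theta_*$ on $\partial\Om$ and $\Delta\theta_*$ vanishes to infinite order there. Extend $\bar u$ and $\bar\theta$ smoothly to $[-1,T]$, keeping $\bar u$ tangent and $\bar\theta>0$, so that $(\bar u,\bar\theta)=(0,\theta_*)$ for $t\le-\frac12$. This is possible by a linear extension in time of $(\bar u,\ln\bar\theta)$, followed by a cutoff. Extend $\bar\rho$ by solving the continuity equation backwards. The extension solves the Euler system with smooth sources $f,f_0$ that vanish for $t\ge0$.

For $t\le-\frac12$, $\bar U$ satisfies \eqref{BC} and solves the forced system \eqref{NS} up to the error $\ka\Delta\theta_*$, which is flat at $\partial\Om$. So $\bar U(-1)$ is admissible for the forced system, for every $(\e,\ka)$. Apply the estimates just proved on $[-1,T]$, with $U(-1)=\bar U(-1)$. Then $U(0)$ is admissible for the unforced system and satisfies \eqref{close}.
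\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
On $\partial\Om$,
\[
-((S\bar u)n-A\bar u)_\tau=((Sv)n-Av)_\tau=\tfrac12\Pi Nv+O(\|v\|_{1,\infty}),
\]
and $\|v\|_{1,\infty}\le C\delta^{1/2}$. Suppose that $\bar u(t)$ violates the Navier condition. Then there are $c_1>0$ and an open set $\mathcal O\subset\partial\Om$ such that $|\partial_zv|\ge2c_1$ on $\mathcal O$ for all small $\delta$.

By \eqref{main}, $|\partial_z^2v|\le C\e^{-1/2}$. So for each $y\in\mathcal O$ there is a unit vector $e$ such that $\partial_zv\cdot e\ge c_1$ for $0\le z\le z_*:=c\sqrt\e$. It follows that $|v|\ge c_1z_*/4$ on at least half of this interval. Integration over $\mathcal O\times(0,z_*)$ gives both lower bounds.

For the temperature, argue in the same way with $N\xi=\nu\xi-(N\bar\theta-\nu\bar\theta)$ on $\partial\Om$ and $|\partial_z^2\xi|\le C\ka^{-1/2}$. The last assertion follows from $\max(\e,\ka)\ge\delta/2$.
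\end{proof}

\begin{remark}\label{example}
Both conditions can be violated when $U(0)=\bar U(0)$. Let $\Om$ be the unit ball, $A=0$ and $\nu=0$. Take $p=\theta=1$ and $u=s\nabla(g(|x|)x_1)$ at $t=0$, where $0\ne g\in C_c^\infty(0,1)$. These data are constant near $\partial\Om$, so they are admissible for all $(\e,\ka)$. The Euler flow is irrotational and isentropic. On the sphere this gives $\bar\eta=2\bar u$, and $N\bar\theta$ is a positive multiple of $N\bar p=\bar\rho|\bar u|^2$. So both conditions fail wherever $\bar u\ne0$.

For fixed $T$ and small $s$, the flow is smooth on $[0,T]$ and $\bar u=s\nabla\phi+O(s^2)$. Here $\phi=\Phi(t,|x|)x_1$ solves the wave equation with the Neumann condition. Suppose that $\nabla\phi$ vanished on the sphere throughout $[0,T]$. Then so would $\phi$, and its extension by zero would solve the wave equation in $\mathbb R^3$. For large $T$ this contradicts Huygens' principle and the conservation of energy.
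\end{remark}

\section{Appendix}

Here $\e,\ka>0$ are fixed, and constants may depend on them. Admissible data generate a unique smooth solution of \eqref{NS}--\eqref{BC} on a short time interval, also in the presence of smooth sources. This is classical; see \cite{T} for the method and \cite[Section 4]{W} for the conditions \eqref{BC}. We need the following continuation criterion.

\begin{proposition}\label{cont}
Let $U$ be a smooth solution on $[0,T^*)$, $T^*<\infty$. Suppose that $U$, $\partial_tU$, $\nabla U$, $\nabla^2(u,\theta)$, $1/p$ and $1/\theta$ are bounded. Then $U$ extends smoothly to $t=T^*$, and hence can be continued.
\end{proposition}

\begin{proof}
Let $\langle\cdot\rangle_{s,t}$ be the norm of the parabolic H\"older space $C^{s/2,s}([0,t]\times\overline\Om)$. We show by induction on $s=\frac12,\frac32,\dots$ that $\langle\rho\rangle_{s,t}+\langle(u,\theta)\rangle_{s+1,t}$ is bounded for $t<T^*$. The case $s=\frac12$ follows from the hypothesis.

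Assume the bound for $s$. Regard the equations for $u$ and $\theta$ as linear parabolic systems with coefficient $\rho$. The complementing condition holds by Korn's inequality. All right-hand sides except $R\theta\nabla\rho$ are bounded in $\langle\cdot\rangle_{s,t}$. The Schauder estimates \cite{So} give
\[
\langle(u,\theta)\rangle_{s+2,t}\le C\big(1+\langle\rho\rangle_{s+1,t}\big)\le C\Big(1+\sup_{[0,t]}\|\rho\|_{C^{s+1}(\overline\Om)}\Big).
\]
For the second inequality we used that $\rho_t=-\dv(\rho u)$ is bounded in $\langle\cdot\rangle_{s-1,t}$, or in $L^\infty$ when $s=\frac12$. The flow of $u$ is bounded in $C^{s+1}$, and $D\ln\rho=-d$. Hence
\[
\|\rho(t)\|_{C^{s+1}}\le C+C\int_0^t\|u\|_{C^{s+2}} .
\]
Gronwall's inequality completes the induction. Thus $U$ is smooth up to $T^*$, and $U(T^*)$ is admissible.
\end{proof}

\end{document}
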